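# Superintegrability and holonomic Green functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** It is proved that a two-dimensional Schrödinger operator with algebraic coefficients is maximally superintegrable if and only if its Green function is holonomic, that is, satisfies a linear ordinary differential equation with polynomial coefficients in each variable. Neither separation of variables nor a bound on the order of the integrals is assumed. Integrals are allowed to be quotients of differential operators, and an example shows that this is necessary. In any dimension $n$, a holonomic Green function forces the existence of $2n-1$ integrals, and an extension of the equivalence is found. The underlying fact is that every linear differential equation for the Green function comes from conservation laws.

## I. Introduction

A quantum system with $n$ degrees of freedom can be exceptional in two ways. Its Schrödinger equation may be solvable in closed form, or it may be maximally superintegrable, with $2n-1$ independent integrals of motion. The two properties have long been seen to occur together.

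Tempesta, Turbiner and Winternitz conjectured that on a plane the second property implies the first [1]. The family of Tremblay, Turbiner and Winternitz (TTW) [2], shown to be superintegrable for rational index by Kalnins, Kress and Miller [3], supports this. The evidence reviewed in [4] is obtained model by model. In these works solvability means polynomial eigenfunctions, and the converse is false, as an oscillator with incommensurate frequencies shows. Here we measure solvability by the Green function instead and obtain an equivalence.

Consider the Hamiltonian

$$H=-\sum g^{ij}\partial_i\partial_j+\sum b^i\partial_i+V\tag{1}$$

with analytic coefficients on a ball in $\mathbf R^n$, $n\ge2$. The metric is real and positive, while $b^i$ and $V$ may be complex. Fix a countably generated field $K\supset\mathbf C(x)$ of meromorphic functions which contains the coefficients and is closed under differentiation. The *algebraic case* is the one where $K$ is a finite extension of $\mathbf C(x)$.

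Let $D=K[\partial_1,\dots,\partial_n]$ and let $\mathbb D$ be its skew field of fractions. The order and the principal symbol $\sigma$ extend to $\mathbb D$ by $\sigma(B^{-1}A)=\sigma(A)/\sigma(B)$. An *integral* is an element of

$$C=\{Q\in\mathbb D:\ QH=HQ\}.$$

Let $s$ be the maximal number of integrals with functionally independent symbols. These symbols Poisson commute with $h=\sigma(H)$, so $s\le 2n-1$. We call $H$ *maximally superintegrable* if $s=2n-1$.

A *Green function* is a local kernel $G_E(x,y)$, smooth for $x\neq y$, such that $(H_x-E)G_E=\delta(x-y)$. No boundary conditions are imposed.

An *ODE* will mean a nonzero linear ordinary differential equation whose coefficients are finite sums $\sum a(x)b(y)$ with $a,b\in K$. A function of $(x,y)$ is *holonomic* if it satisfies an ODE in each of the $2n$ variables. It is holonomic *modulo smooth functions* if these ODEs may have right-hand sides that are smooth across $x=y$.

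In the algebraic case the coefficients can be taken polynomial, and this is the usual class of D-finite functions. It contains algebraic functions and hypergeometric functions of algebraic arguments. It is closed under sums, products, differentiation, algebraic substitutions and integration from $0$ in one variable [5].

**Theorem 1.** *Let $n=2$ and $g^{ij}=\rho^{-1}\delta^{ij}$. In the algebraic case the following are equivalent:*

*(a) $H$ is maximally superintegrable;*

*(b) $H$ has a holonomic Green function for all but finitely many $E$;*

*(c) $H$ has a holonomic Green function for uncountably many $E$.*

**Theorem 2.** *Let $n\ge2$.*

*(a) Let $K$ be arbitrary. Suppose that for uncountably many $E$ the Green function satisfies, modulo smooth functions, an ODE in each of $x_1,\dots,x_n$. Then $H$ is maximally superintegrable.*

*(b) In the algebraic case, $H$ is maximally superintegrable if and only if there is a differential operator $P$ in $(x,y)$, with coefficients in $(K\otimes K)[E]$, such that for all but finitely many $E$ the function $PG_E$ is singular on the diagonal and holonomic modulo smooth functions.*

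Explicit Green functions are known for the Coulomb problem [6] and the Smorodinsky–Winternitz systems [7]; see also the list of Riemann functions in [8]. The idea of deriving equations for a Green function from known symmetries is old [9, 10]. We know of no earlier result which produces integrals from a Green function. The closest in spirit is that of Braverman, Etingof and Gaitsgory [11], who obtain extra commuting operators for an already integrable system from its differential Galois group.

## II. Equations for the Green function

Let $\mathcal P$ be the ring of operators

$$P=\sum_jE^{m_j}A_j(x,\partial_x)\,B_j^t(y,\partial_y),\qquad A_j,B_j\in D,\tag{2}$$

where $t$ denotes the formal transpose. Applied to the kernel of an operator $T$, the product $A_xB^t_y$ gives the kernel of $ATB$. Put

$$[P]=\sum_jA_jH^{m_j}\otimes B_j\in\mathbb D\otimes_C\mathbb D,\qquad T_k(P)=\sum_jA_jH^{m_j-k}B_j\in\mathbb D .$$

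We write $PG_E\equiv0$ if $PG_E$, computed for $x\ne y$, extends smoothly across the diagonal near points where all coefficients are regular.

**Lemma 1.** *The following are equivalent:*

*(i) $PG_E\equiv0$ for infinitely many $E$;*

*(ii) $PG_E\equiv0$ for all $E$;*

*(iii) $T_k(P)=0$ for all large $k$;*

*(iv) $[P]=0$.*

*Proof.* We use the standard pseudodifferential calculus [12]. The skew field $\mathbb D$ embeds in the skew field of formal symbols whose homogeneous components lie in $K(\xi)$. By elliptic regularity, $G_E$ differs by a smooth function from the kernel of a parametrix with symbol $(H-E)^{-1}$.

The symbols $E^m(H-E)^{-1}$ and $H^m(H-E)^{-1}$ differ by an element of $D$. Hence $PG_E\equiv0$ exactly when

$$T(E)=\sum_jA_jH^{m_j}(H-E)^{-1}B_j=\sum_{k\ge1}E^{k-1}T_k(P)\tag{3}$$

is a differential operator.

The order of $T_k(P)$ tends to $-\infty$, so each homogeneous component of (3) is a polynomial in $E$. Under (i), the components of negative degree vanish identically in $E$. This gives (iii). Under (iv) we have $T(E)=0$, since $(H-E)^{-1}$ commutes with $C$. This gives (ii), which implies (i).

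It remains to derive (iv) from (iii). Write $[P]=\sum a_j\otimes b_j$ with the $b_j$ linearly independent over $C$ on the left. Then

$$\sum_ja_jH^{-k}b_j=0\quad\text{for all large }k.$$

Suppose that these $b_j$ satisfy a nontrivial relation of this kind. Choose one with the fewest terms, and multiply on the left so that one coefficient equals $1$. Subtracting $H^{-1}$ times the relation for $k$ from the relation for $k+1$ gives

$$\sum_j[a_j,H^{-1}]H^{-k}b_j=0 .$$

This relation is shorter, hence trivial. So all $a_j$ lie in $C$ and $\sum a_jb_j=0$, a contradiction. ∎

The last step is the Dedekind–Artin independence argument. The recovery of a skew subfield from a tensor square goes back to Sweedler [13].

We call such a $P$ an *equation*. The equations form a left ideal, and we denote the quotient of $\mathcal P$ by this ideal by $N$. Both $H_x-E$ and $H^t_y-E$ are equations. Any integral can be written as $Q=B^{-1}A=A'B'^{-1}$, and it gives the equation

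$$P_Q=B_xA'^{\,t}_y-A_xB'^{\,t}_y,\tag{4}$$

because $B\otimes QB'=BQ\otimes B'$. Lemma 1 says that, after division by operators, these conservation laws account for all equations.

**Lemma 2.** *Let $P\in\mathcal P$. Suppose that for uncountably many $E$ the function $PG_E$ satisfies an ODE in $x_i$ modulo smooth functions. Then there is a nonzero operator*

$$L_i=\sum_{k,m}c_{km}(x,y)E^m\partial_{x_i}^k\in\mathcal P\tag{5}$$

*such that $L_iP$ is an equation.*

*Proof.* Since $K$ is countably generated, after clearing denominators the given ODEs lie in countably many finite-dimensional spaces of operators. One of these spaces serves for infinitely many $E$.

On that space, the vanishing of the components of negative degree in (3) is a homogeneous linear system with coefficients polynomial in $E$. It has a nonzero solution for infinitely many $E$, so its maximal minors vanish identically. Hence it has a nonzero solution polynomial in $E$. The vanishing of these components is all that was needed to obtain (iii). ∎

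## III. Superintegrability

Choose integrals with independent symbols $f_1=h,f_2,\dots,f_s$. In the complexified phase space take a point $\mu_0$ at which $h\ne0$ and the $f_i$ are part of a holomorphic coordinate system. Let $\mathcal U$ be a small coordinate polydisc around $\mu_0$. By the maximality of $s$, the symbol of every integral is a function of $f_1,\dots,f_s$ on $\mathcal U$. Writing $\mu=(x,\xi)$ and $\mu'=(y,\eta)$, put

$$Z=\{(\mu,\mu')\in\mathcal U\times\mathcal U:\ f_i(\mu)=f_i(\mu'),\ i=1,\dots,s\}.$$

This is a connected manifold of dimension $4n-s$.

Give $E$ the order $2$. Let $d$ be the largest order of a term in (2), and let $J$ be the set of terms of order $d$. The symbol of (2) is

$$p(\mu,\mu')=\sum_{j\in J}h(\mu)^{m_j}\,\sigma(A_j)(\mu)\,\sigma(B_j)(\mu').$$

**Lemma 3.** *The symbol of an equation vanishes on $Z$.*

*Proof.* Absorb $H^{m_j}$ into $A_j$, and put $\mathcal B=\sum_jCB_j$. Choose a maximal family of nonzero elements $e_1,\dots,e_r\in\mathcal B$ such that

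$$\operatorname{ord}\sum c_ie_i=\max_i\operatorname{ord}(c_ie_i)\quad\text{for all }c_i\in C.$$

By maximality, the order of any nonzero element of $\mathcal B$ can be lowered by subtracting a combination of $e_1,\dots,e_r$. Repeating this makes the order as low as we wish.

Complete the family to a $C$-basis of $\mathcal B$ and write $B_j=\sum_ic_{ji}e_i$. Subtracting combinations of $e_1,\dots,e_r$ from the added vectors does not change the $c_{ji}$ with $i>r$. We may therefore assume that $\operatorname{ord}(c_{ji}e_i)<\operatorname{ord}B_j$ for $i>r$. Then $\operatorname{ord}(c_{ji}e_i)\le\operatorname{ord}B_j$ for $i\le r$, and

$$\sigma(B_j)=\sum_{i\le r}\gamma_{ji}\,\sigma(e_i),$$

where $\gamma_{ji}=\sigma(c_{ji})$ if the two orders are equal and $\gamma_{ji}=0$ otherwise.

The condition $[P]=0$ says that $\sum_jA_jc_{ji}=0$ for every $i$. Taking the part of order $d-\operatorname{ord}e_i$ gives $\sum_{j\in J}\sigma(A_j)\gamma_{ji}=0$ for $i\le r$. Hence

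$$p=\sum_{j\in J}\sum_{i\le r}\sigma(A_j)(\mu)\,\big(\gamma_{ji}(\mu')-\gamma_{ji}(\mu)\big)\,\sigma(e_i)(\mu').$$

Each $\gamma_{ji}$ is a function of $f_1,\dots,f_s$. So $p$ vanishes at generic points of $Z$, and therefore on $Z$. ∎

**Lemma 4.** *Suppose that for each $i=1,\dots,n$ the symbol of some nonzero operator (5) vanishes on $Z$. Then $s=2n-1$.*

*Proof.* The manifold $Z$ contains the pairs $(\mu,\mu')$ joined by a short trajectory of $h$. Their base points $(x,y)$ fill an open set, because the metric is nondegenerate. So the projection of $Z$ to $(x,y)$ is generically a submersion, with fibres of dimension $2n-s$.

The symbol of (5) is $\sum_{k+2m=d}c_{km}(x,y)h^m\xi_i^k$. Its vanishing says that $\xi_i/\sqrt h$ is a root of a nonzero polynomial depending only on $(x,y)$. Thus $\xi/\sqrt h$ is locally constant on a generic fibre. Since $Z$ is symmetric in $\mu$ and $\mu'$, the same holds for $\eta/\sqrt h$. Finally, $h(\mu)=h(\mu')$ on $Z$. The fibre is therefore at most a curve, and $2n-s\le1$. ∎

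Lemma 2 with $P=1$, together with Lemmas 3 and 4, proves Theorem 2(a). It also proves (c) ⇒ (a) in Theorem 1.

As an application, take an atom with $\ell$ electrons:

$$H=-\Delta+V,\qquad V=-\sum_a\frac{\kappa}{|x_a|}+\sum_{a<b}\frac1{|x_a-x_b|}.$$

The Weyl symbol $q_m+q_{m-1}+\dots$ of an integral satisfies

$$\{h,q_m\}=0,\qquad \{h,q_{m-2}\}+\{V,q_m\}=0.$$

Along a line $x+t\xi$, the function $\{V,q_m\}$ is thus the derivative of an algebraic function of $t$. Integrate it over a large circle in the $t$-plane, traversed enough times to close on the Riemann surface. Since $q_m$ is invariant under the free flow, we obtain $\{I,q_m\}=0$, where

$$I=-\sum_a\frac{\kappa}{|\xi_a|}+\sum_{a<b}\frac1{|\xi_a-\xi_b|}.$$

If $s=2n-1$, then $I$ must be a function of $h$. This is so for $\ell=1$ and fails for $\ell\ge2$. Hence, apart from countably many energies, no atom with two or more electrons has a holonomic Green function. The formula of [6] for hydrogen has no such analogue for helium.

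## IV. Exact solvability

Now let $n=2$ and $g^{ij}=\rho^{-1}\delta^{ij}$. Put $z,w=x_1\pm ix_2$ and $z_0,w_0=y_1\pm iy_2$. Then

$$H-E=-4\rho^{-1}\Lambda,\qquad\Lambda=\partial_z\partial_w+a\partial_z+b\partial_w+c.$$

The Riemann function $R$ is the holomorphic solution of the Goursat problem [14]

$$\Lambda R=0,\qquad(\partial_w+a)R\big|_{z=z_0}=0,\qquad(\partial_z+b)R\big|_{w=w_0}=0,\qquad R(y,y)=\rho(y).$$

These conditions show recursively that all derivatives of $R$ on the diagonal lie in $K$. They also show that

$$\phi=\Lambda\big(R\log|x-y|^2\big)=\frac{(\partial_w+a)R}{z-z_0}+\frac{(\partial_z+b)R}{w-w_0}$$

is holomorphic. Riemann's formula then gives the Green function

$$G_E=-\frac1{4\pi}\left(R\log|x-y|^2-\int_{z_0}^z\!\int_{w_0}^w\frac{R(z,w;z',w')}{\rho(z',w')}\,\phi(z',w';z_0,w_0)\,dw'dz'\right).\tag{6}$$

Every equation annihilates $R$, because a logarithmic term cannot cancel against meromorphic or smooth ones. In the algebraic case, (6) is holonomic whenever $R$ is, by the closure properties of [5]. So it suffices to study $R$.

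Let $K_y$ be the copy of $K$ in the variables $y$, and let $K_2$ be the fraction field of $K\otimes K_y$. Put $D'=K_2[\partial_x]$, with skew field of fractions $\mathbb D'$.

**Lemma 5.** *Let $0\ne P\in D'$. For $i=1,2$, the left ideal of $D'[E]$ generated by $P$ and $H-E$ contains a nonzero operator in $E$ and $\partial_i$ alone. The same holds with $D$ in place of $D'$.*

*Proof.* Modulo $D'P$, the operators of order at most $d$ form a space of dimension $O(d)$. The number of operators $\partial_i^kH^m$ with $k+2m\le d$ grows like $d^2$. So a nontrivial combination of them lies in $D'P$. Now replace $H$ by $E$. ∎

We first treat integrals which are differential operators. Here $K$ is arbitrary, so potentials built from Painlevé transcendents [15] are included.

**Proposition.** *Suppose that $Q_1,Q_2\in D$ commute with $H$ and that the monomials $M_\alpha=H^{\alpha_0}Q_1^{\alpha_1}Q_2^{\alpha_2}$ are linearly independent over $\mathbf C$. Then $R$ is holonomic for all but finitely many $E$.*

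*Proof.* The number of monomials with $|\alpha|\le d$ grows like $d^3$. Their transposes lie in a $K$-space of dimension $O(d^2)$. So there is a nontrivial relation $\sum c_\alpha(y)(M_\alpha^t)_y=0$. By (4),

$$\sum c_\alpha(y)(M_\alpha)_xR=0 .$$

This operator is nonzero by the independence of the $M_\alpha$. Lemma 5 gives ODEs in $x_1$ and $x_2$. Exchanging the roles of $x$ and $y$ gives the other two. ∎

In particular, the integrals of [3] make the Green function of the TTW system holonomic for every rational index.

For general integrals we must control denominators. We use an isoperimetric count in a skew field, an idea taken from Zhang [16].

**Lemma 6.** *If $s=3$, there is a nonzero $v\in D$ such that $v_yR$ satisfies ODEs in $x_1$ and $x_2$ for all but finitely many $E$.*

*Proof.* Localizing $N$ gives a left vector space

$$Y=\mathbb D'\otimes_{D\otimes K_y}N$$

over $\mathbb D'$. Let $\iota(v)\in Y$ be the class of $v_y$. The map $\iota$ is $K_y$-linear. If $\iota(v)=0$, then $Pv_yR=0$ for some nonzero $P\in D'$, and Lemma 5 finishes the proof. So suppose that $\iota$ is injective. By (4), every integral $Q=A'B'^{-1}$ satisfies

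$$Q\,\iota(vB'^{\,t})=\iota(vA'^{\,t}).\tag{7}$$

Replacing $Q$ by $Q^2H^{-\operatorname{ord}Q}$, we obtain two integrals $Q_1,Q_2$ of order zero with independent symbols. After subtracting constants, their symbols $t_1,t_2$ are part of a coordinate system $(t_1,t_2,t_3)$ centred at a point of the projectivized cotangent bundle.

For $0\ne T\in\mathbb D'$, expand $\sigma(T)/\xi_1^{\operatorname{ord}T}$ as an iterated Laurent series in $t_1,t_2,t_3$ with coefficients in $K_y$. Let $\nu(T)\in\mathbf Z^4$ consist of $\operatorname{ord}T$ and the leading exponent of this series. Then $\nu(TT')=\nu(T)+\nu(T')$, and the vectors $\nu(H),\nu(Q_1),\nu(Q_2)$ are linearly independent.

Choose an ordered basis $(e_i)$ of $Y$. Put $\nu(\sum T_ie_i)=(i,\nu(T_i))$, where $i$ is the last index with $T_i\ne0$. Leading coefficients lie in $K_y$. So, by Gaussian elimination, $\nu$ takes exactly $r$ values on the nonzero vectors of any $K_y$-subspace of dimension $r$.

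Let $D_d$ be the space of operators of order at most $d$, and let $S_d$ be the set of values of $\nu$ on $\iota(D_d)$. It has $\binom{d+2}2$ elements.

Take $Q$ to be $H$, $Q_1$ or $Q_2$, and let $r$ bound the orders of $A'$ and $B'$. The values of $\nu$ on $\iota(D_{d-r}B'^{\,t})$ form a subset of $S_d$ with $\binom{d-r+2}2$ elements. By (7), translation by $\nu(Q)$ carries this subset into $S_d$. Thus only $O(d)$ points leave $S_d$ under the translation.

Every lattice line in the direction $\nu(Q)$ which meets $S_d$ contains such a point, namely its last one in $S_d$. So only $O(d)$ lines in each of the three directions meet $S_d$.

The Loomis–Whitney inequality [17] says that a finite subset of $\mathbf Z^3$ meeting $l_1,l_2,l_3$ lines in the three coordinate directions has at most $(l_1l_2l_3)^{1/2}$ points. Apply it to each orbit of the group generated by the three translations, and sum over the orbits. This gives $|S_d|=O(d^{3/2})$, a contradiction. ∎

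It remains to remove $v$. This is where the algebraic case is used.

**Lemma 7.** *In the algebraic case, let $0\ne u\in D$. For all but finitely many $E$ the following holds. Suppose that $\psi(x,y)$ is holomorphic near a point of the diagonal, all its derivatives on the diagonal are algebraic, $(H_x-E)\psi=0$, and $u_x\psi$ is holonomic. Then $\psi$ is holonomic.*

*Proof.* By Lemma 5, the module $D/(Du+D(H-E))$ has finite dimension over $K$. Let $T_1,\dots,T_r\in D$ represent a basis, and put $\Psi=(T_1\psi,\dots,T_r\psi)$. Then

$$\partial_{x_i}\Psi=M_i(x)\Psi+F_i,$$

where the $F_i$ are holonomic and the algebraic matrices $M_i$ define a flat connection.

Let $\Phi(x)$ be a fundamental matrix of this connection near a generic point. The entries of $\Phi$ and $\Phi^{-1}$ are holonomic. The vector $\Phi^{-1}\Psi$ has holonomic $x$-derivatives $\Phi^{-1}F_i$ and a holonomic value at $x=y$. Integrating from $y$ to $x$, one coordinate at a time, shows that it is holonomic.

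Hence $\Psi$ is holonomic. So is $\psi$, which is a $K$-linear combination of the entries of $\Psi$ and of derivatives of $u_x\psi$. ∎

Now assume (a) of Theorem 1. Lemma 6 gives $v\neq0$ such that $v_yR$ satisfies ODEs in $x$. Transposition exchanges $x$ with $y$ and $H$ with $H^t$. It therefore gives $u\ne0$ such that $u_xR$ satisfies ODEs in $y$. Consequently $u_xv_yR$ is holonomic.

By Lemma 7, $v_yR$ is holonomic. By the same lemma for $H^t$ in the variables $y$, so is $R$. Formula (6) now gives (b). Since (b) ⇒ (c) is trivial, Theorem 1 is proved.

Quotients of operators cannot be dispensed with in Theorem 1. Consider $H=-4\mathcal H$, where

$$\mathcal H=\partial_z\partial_w-3\,\partial_z\circ z+2zw+\frac12\sum_{j=1}^4\left(1-\frac j{\sqrt{j^2+4jw}}\right).\tag{8}$$

We show in the Appendix that $s=3$, so this Hamiltonian has a holonomic Green function. We also show that the only differential operators commuting with it are the polynomials in $H$.

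## V. An $n$-dimensional extension

We now prove Theorem 2(b). Choose a smooth affine variety $X$ with function field $K$, on which the $x_i$ are local coordinates and the finitely many operators under consideration are regular. Let $D_2$ be the ring of differential operators on $X\times X$, and let $N_X\subset N$ be the image of $D_2[E]$.

Since $E-H_x$ is an equation, $N_X$ is a cyclic $D_2$-module. The order filtrations coming from $D_2$ and from $D_2[E]$ coincide on it, and $E$ acts on $\operatorname{gr}N_X$ as $h$.

We use two standard facts about finitely generated modules over such rings [18, Ch. 2].

1. The characteristic variety does not depend on the choice of a good filtration, and a good filtration induces a good one on each submodule.
2. (Kashiwara–Gabber.) If the characteristic variety of a $D_2$-module has an irreducible component of dimension $d$, then some nonzero submodule has a characteristic variety of dimension at most $d$.

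The ring $\operatorname{gr}N_X$ is the ring of functions on $T^*X\times T^*X$ modulo the ideal of symbols of equations. By Lemma 3 this ideal vanishes on $Z$. It contains the symbols of the equations (4), which are

$$\sigma(B)(\mu)\,\sigma(B')(\mu')\,\big(f_i(\mu')-f_i(\mu)\big),\qquad i=1,\dots,s.$$

Choose $\mu_0$ so that the first two factors do not vanish there. Then, near $(\mu_0,\mu_0)$, the ideal is exactly the ideal of the manifold $Z$. In particular, the local ring of $\operatorname{gr}N_X$ at this point is a domain of dimension $4n-s$.

**Lemma 8.** *For every nonzero $u\in N_X$, the characteristic variety of $D_2[E]u$ contains $Z$.*

*Proof.* By Lemma 1, $T_k(u)\ne0$ for some $k$. If $\sum A_l(x,\partial_x)B_l^t(y,\partial_y)\in D_2$ annihilates $u$, then $\sum A_lT_k(u)B_l=0$. Taking principal symbols shows that the symbol of this operator vanishes on the diagonal $\mu=\mu'$.

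So $(\mu_0,\mu_0)$ lies in the characteristic variety of $D_2u$, and hence in that of $D_2[E]u$. With the induced filtration, $\operatorname{gr}(D_2[E]u)$ is an ideal of $\operatorname{gr}N_X$. It is nonzero in the local domain at $(\mu_0,\mu_0)$, so its support contains $Z$. ∎

Together with fact 2, this shows that *the smallest dimension of the characteristic variety of a nonzero $D_2[E]$-submodule of $N_X$ is exactly $4n-s$.* (The largest $D_2$-submodule of dimension at most $4n-s$ is stable under the endomorphism $E$.) Thus each integral lowers this dimension by one.

Suppose that $P$ is as in Theorem 2(b). Its class $u\in N_X$ is nonzero, because $PG_E$ is singular. Lemma 2 gives operators $L_i$ of the form (5) which annihilate $u$. By Lemma 8 their symbols vanish on $Z$, and Lemma 4 gives $s=2n-1$.

Conversely, let $s=2n-1$. There is a nonzero $D_2[E]$-submodule $N_0\subset N_X$ whose characteristic variety has dimension $2n+1$. Its fibre over a generic point $(x,y)$ is at most a curve. So the elements of $N_0$ of order at most $d$ span a space of dimension $O(d)$ over the function field of $X\times X$.

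Take a nonzero element of $N_0$, represented by an operator $P$. For the derivative $\partial$ in any one of the $2n$ variables, the classes of $E^m\partial^kP$ with $k,m\le d$ are linearly dependent when $d$ is large. Clearing denominators gives an ODE for $PG_E$ modulo smooth functions, nonzero for all but finitely many $E$. By Lemma 1, $PG_E$ is singular for all but finitely many $E$. Theorem 2 is proved.

## VI. Conclusions

For two-dimensional systems with algebraic coefficients, maximal superintegrability and solvability of the Green function by ordinary differential equations are the same property. Thus the conjecture of [1] holds, together with its converse, when solvability is understood in this sense and integrals may be quotients of operators. The formulation in terms of polynomial eigenfunctions is a different statement, and we make no claim about it. In every dimension, a holonomic formula for a Green function is a proof of maximal superintegrability.

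Two questions are left open. For $n\ge3$ we do not know whether one can always take $P=1$ in Theorem 2(b). Also, the example (8) has complex lower-order coefficients, and we do not know whether differential integrals always suffice when $H$ is Hermitian.

## Appendix: The Hamiltonian (8)

The substitution $\partial_z\mapsto p$, $z\mapsto-\partial_p$ is an isomorphism on operators whose coefficients are polynomial in $z$. Introduce

$$\theta=p\,\partial_w+(3p-2w)\partial_p,\qquad f=\frac{(p-2w)^2}{p-w},\qquad p_j=2w+\frac{j+\sqrt{j^2+4jw}}2 .$$

Then $\theta(p-2w)=p-2w$ and $\theta f=0$. The function $p_j$ is one of the two roots of $f=j$, and $\theta(p-p_j)=(3-p_j')(p-p_j)$. So (8) becomes

$$\hat{\mathcal H}=\Phi^{-1}\theta\,\Phi,\qquad\Phi=\prod_{j=1}^4(p-p_j)^{1/2}.$$

The operators $f$ and $\Phi^{-1}(w\partial_w+p\partial_p)\Phi$ commute with $\hat{\mathcal H}$ and are rational in $p$. They give integrals in $\mathbb D$ with symbols $\xi_z$ and $w\xi_w-z\xi_z$. These are independent of each other and of $\xi_z\xi_w$, so $s=3$.

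Now let $Q$ be any differential operator with analytic coefficients which commutes with $\mathcal H$.

**Reduction to one variable.** Each homogeneous part $q_k$ of the full symbol of $Q$ satisfies $\{\xi_z\xi_w,q_k\}=r_k$, where $r_k$ is determined by the higher parts. If those parts are polynomial in $z$, then so is $r_k$. A high $z$-derivative of $q_k$ is then a Killing tensor of the plane, hence a polynomial. By descending induction, $Q$ is polynomial in $z$. So it has a transform $\hat Q$ with coefficients polynomial in $p$ and analytic near a generic point $w=w_*$.

The solutions of $\hat{\mathcal H}\psi=E\psi$ are $\psi=\Phi^{-1}(p-2w)^Eg(f)$. On them $\hat Q$ acts as an ordinary differential operator

$$g\mapsto qg,\qquad q=\sum_{l\le m}a_l\,\partial_f^l .$$

The $a_l$ are first integrals of $\theta$, rational in $p$. Near $(w_*,0)$ they are holomorphic functions of $f$. The point $p=0$ is a branch point of the degree-two map $p\mapsto f(w_*,p)$, so the $a_l$ are rational functions of $f$.

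**The leading coefficient.** Near any point $(w_*,p)$, the holomorphic solutions are $\psi_0\,g(\tau)$. Here $\psi_0$ is a nonvanishing holomorphic solution and $\tau$ is a first integral with $d\tau\ne0$. The operator induced by $\hat Q$ is holomorphic in $\tau$, and its leading coefficient does not depend on $\psi_0$. Every value of $f$, including $\infty$, is attained at a finite $p$. Hence $a_m\partial_f^m$ is a holomorphic section of the $m$-th power of the tangent bundle of $\mathbf P^1$. If nonzero, it has exactly $2m$ zeros.

At $p=2w_*$ we have $\tau=\sqrt f$, so $a_m$ vanishes to order at least $m/2$ at $f=0$.

At the two roots of $f=j$ we take $\tau=f-j$. One root shows that $q$ preserves the germs $\mathbf C\{\tau\}$. The other, $p=p_j$, shows that it preserves $\tau^{1/2}\mathbf C\{\tau\}$. So $q$ is holomorphic in $\sqrt\tau$, and $a_m$ vanishes to order at least $m/2$ at $f=j$ as well.

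These five points give $5m/2\le2m$, hence $m=0$. Thus $q$ is a constant $c(E)$, which is polynomial in $E$.

The operator $\hat Q-c(\hat{\mathcal H})$ annihilates $\Phi^{-1}(p-2w)^Eg(f)$ for all $E$ and $g$. Since $\log(p-2w)$ and $f$ are local coordinates, this operator is zero. Therefore $Q=c(\mathcal H)$.
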